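\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\Sph}{\mathbb S}
\newcommand{\PP}{\mathbb P}
\newcommand{\LP}{\overline{\mathbb P}{}}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathcal D}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spgl}{\mathrm{Sp}_{\mathrm{gl}}}
\newcommand{\Spconst}{\mathrm{Sp}_{\mathrm{gl}}^{\mathrm{c}}}
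\newcommand{\UCom}{\mathrm{UCom}}
\newcommand{\DAlg}{\mathrm{DAlg}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\gq}{/\!\!/}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Bispan}{Bispan}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{Constant global ring spectra\\ and derived commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that strict commutativity, which is extra structure on an $\mathbb E_\infty$-ring, becomes a property once multiplicative norms are present for all groups simultaneously: the $\infty$-category of derived commutative rings is equivalent to the full subcategory of those ultra-commutative ring spectra $R$ whose genuine fixed points $R^G$ do not depend on $G$. This holds without connectivity assumptions, and $G$ may range either over all compact Lie groups or over all finite groups.

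We first prove that the $1$-category of equivariant polynomial maps is a localization of a $(2,1)$-category of bispans of finite groupoids, so that simplicial commutative rings with a finite group action are exactly the constant higher Tambara functors. We then identify constant global spectra with the derived $\infty$-category of the integers; for compact Lie groups this rests on a weight argument for geometric fixed points of tori. Finally, we show that the free ultra-commutative algebra monad localizes to the derived symmetric algebra monad.
\end{abstract}

\tableofcontents

\section{Introduction}
Homotopy theory has two standard notions of commutative ring. Imposing the ring axioms up to coherent homotopy leads to $\mathbb E_\infty$-ring spectra. Imposing them strictly leads to simplicial commutative rings and, after dropping connectivity, to the \emph{derived commutative rings} of Bhatt--Mathew and Raksit \cite{Rak}. The two notions underlie spectral and derived algebraic geometry, respectively, and they are related by forgetful functors
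\begin{equation}\label{eq:forget}
  \DAlg\longrightarrow\CAlg(\D(\Z))\longrightarrow\CAlg(\Sp).
\end{equation}
Neither functor is fully faithful. Strictness is thus additional structure on an $\mathbb E_\infty$-ring, and one would like to say what this structure is in the language of stable homotopy theory.

Multiplicative infinite loop space theory suggests where to look. Cnossen, Haugseng, Lenz, and Linskens \cite{CHLL1} describe connective $\mathbb E_\infty$-rings as grouplike product-preserving functors from the $(2,1)$-category of bispans of finite sets to spaces. Replacing this $(2,1)$-category by its homotopy category yields simplicial commutative rings instead. In \cite{CHLL2} the same authors show that bispans of finite $G$-sets govern connective $G$-ring spectra with Hill--Hopkins--Ravenel norms, and Lenz, Linskens, and P\"utzst\"uck \cite{LLP} prove a global version of this, based on finite groupoids. Each of these steps adds coherence data. We will show that after the last step the strict theory reappears as a full subcategory.

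\subsection*{Strict commutativity as a property}
Let $\Spgl$ be Schwede's $\infty$-category of global spectra \cite{Sch18}. A global spectrum $X$ has a genuine fixed point spectrum $X^G$ for every compact Lie group $G$. We call $X$ \emph{constant} if the inflation map $X^e\to X^G$ is an equivalence for every $G$, where $e$ is the trivial group. There is also a version of $\Spgl$ that only takes finite groups into account, and Theorems~\ref{intro:additive} and~\ref{intro:rings} and Corollary~\ref{intro:norms} hold for both versions. We begin with the additive statement.

\begin{introthm}[See Theorem~\ref{thm:additive}]\label{intro:additive}
  The functor $X\mapsto X^e$ lifts to an equivalence between the full subcategory of $\Spgl$ spanned by the constant global spectra and the derived $\infty$-category $\D(\Z)$.
\end{introthm}

An \emph{ultra-commutative ring spectrum} is a commutative orthogonal ring spectrum, considered up to global equivalence. We write $\UCom$ for the resulting $\infty$-category. In the setting of finite groups, these are the global spectra equipped with a coherent system of multiplicative norms \cite{LLP}. Our main result is:

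\begin{introthm}[See Theorem~\ref{thm:rings}]\label{intro:rings}
  The equivalence of Theorem~\ref{intro:additive} lifts to an equivalence
  \[
    \DAlg\simeq\{R\in\UCom : R^e\to R^G\text{ is an equivalence for all }G\}
  \]
  between derived commutative rings and the full subcategory of constant ultra-commutative ring spectra. In particular, simplicial commutative rings are the connective constant ultra-commutative ring spectra.
\end{introthm}

The right-hand side mentions neither the integers nor polynomial rings, and membership in it can be read off from the equivariant homotopy groups. It also gives an intrinsic meaning to non-connective derived commutative rings, which are usually defined by extending a monad from connective modules. As a consequence, the structure forgotten by the first functor in \eqref{eq:forget} consists exactly of the norms:

\begin{introcor}[See Corollary~\ref{cor:norms}]\label{intro:norms}
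  Let $R$ be an $\mathbb E_\infty$-algebra over $\Z$. The space of refinements of $R$ to a derived commutative ring is equivalent to the space of ultra-commutative refinements of the corresponding constant $\mathbb E_\infty$-algebra in $\Spgl$.
\end{introcor}

\subsection*{Constant Tambara functors}
Our starting point is a space-level statement, which holds equivariantly for any finite group $G$. Let $\Bispan(\GG_G)$ be the $(2,1)$-category whose objects are finite groupoids with $G$-action and whose morphisms are the diagrams $X\leftarrow A\to B\to Y$ in which the two right-pointing functors are faithful. Let $\Poly_G$ be the $1$-category of finite $G$-sets and equivariant polynomial maps with coefficients in $\N$.

\begin{introthm}[See Theorem~\ref{thm:localization} and Corollary~\ref{cor:G-rings}]\label{intro:tambara}
  The functor $\pi_0$ extends to a localization of $\infty$-categories $\Bispan(\GG_G)\to\Poly_G$. Simplicial commutative rings with $G$-action, up to weak equivalence on all fixed points, are equivalent to the space-valued Tambara functors $R$ on $\GG_G$ for which all restriction maps $R(\pi_0X)\to R(X)$ are equivalences.
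\end{introthm}

\subsection*{Related work}
Constant objects for a single finite group $G$ were recently studied by Pan \cite{Pan}, who asks what structure on a spectrum they encode. Pan shows that they are the modules over an $\mathbb E_1$-ring $R_G$ and determines $R_G$ for cyclic $p$-groups, where it is much larger than $\Z$. This extends Caruso's computation \cite{Car} of the integer-graded $C_p$-equivariant Steenrod algebra. Theorem~\ref{intro:additive} answers the global form of Pan's question. For a single nontrivial group the localization onto the constant objects is not compatible with the smash product \cite[\S2]{Pan}, whereas globally it is compatible even with symmetric powers.

Schwede \cite[\S\S5.3--5.4]{Sch18} realizes every discrete commutative ring by an ultra-commutative Eilenberg--Mac\,Lane spectrum. He also shows that the usual linearization $V\mapsto\Z[S^V]$ is constant on finite groups but not on all compact Lie groups, which is one reason why the latter need a separate argument. For finite groups, Theorem~\ref{intro:additive} is close to Hausmann's description \cite{Hau18} of the layers of the symmetric product filtration, and it may be known to experts. Rational ultra-commutative ring spectra are described algebraically in \cite{BDL}, and Yuan \cite{Yuan} uses global multiplicative structure to organize the Frobenius maps of $\mathbb E_\infty$-rings.

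Several ideas in our proofs come from elsewhere. The adjunction between coarse spaces and constant global spaces is part of Rezk's cohesion \cite{Rezk}. That strict symmetric powers are controlled by genuine $\Sigma_n$-equivariant homotopy theory is a theme of \cite{BM,BCN}, and our appendix adapts the technique of right-left extension from these papers. Checking on symmetric powers that a localization preserves commutative rings follows Hill and Hopkins \cite{HH}.

\subsection*{Outline}
Section~\ref{sec:global} collects the facts about global spectra that we need and introduces the constant objects. In Section~\ref{sec:tambara} we prove Theorem~\ref{intro:tambara}, whose additive version gives Theorem~\ref{intro:additive} for finite groups. Section~\ref{sec:lie} extends this to compact Lie groups by filtering a global spectrum by rank. In Section~\ref{sec:rings} we localize the free ultra-commutative algebra monad and deduce Theorem~\ref{intro:rings}. A short appendix contains the characterization of the derived symmetric algebra monad used in the last step.

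\subsection*{Notations and conventions}
\begin{itemize}
  \item In the \emph{Lie case} the word ``group'' means compact Lie group, and in the \emph{finite case} it means finite group. Sections~\ref{sec:global} and~\ref{sec:rings} apply to both cases. Subgroups are closed and homomorphisms are continuous.
  \item We write $\Map$ for mapping spaces, $\map$ for mapping spectra, and $\Fun^\times$ for functors that preserve finite products.
  \item $\B G$ denotes a global classifying space and $BG$ an ordinary one.
  \item $\Lat\subseteq\Flat\subseteq\D(\Z)$ are the full subcategories of finitely generated free and of torsion-free abelian groups, placed in degree $0$.
\end{itemize}

\section{Global spectra}\label{sec:global}
This section states the results from the literature on which we rely and records the formal properties of constant global spectra.

\subsection{Global spaces and global spectra}
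Our references for the following are \cite[\S\S4.1--4.5]{Sch18}, \cite{Rezk}, and \cite{LNP}.

The global orbit $\infty$-category $\Glo$ has an object $\B G$ for every group $G$. The space $\Map(\B K,\B G)$ is the disjoint union, over the conjugacy classes of homomorphisms $\alpha\colon K\to G$, of the classifying spaces of the centralizers of $\alpha$. The object $\B e$ is terminal, and $\B G\times\B K\simeq\B(G\times K)$. A \emph{global space} is a presheaf $Y$ on $\Glo$, and we write $Y(K)$ for its value on $\B K$.

Every $G$-space $A$ has a global quotient $A\gq G$ over $\B G$. This construction preserves colimits and sends $G/H$ to $\B H$, and the fiber of $(A\gq G)(K)\to\Map(\B K,\B G)$ over $\alpha$ is $A^{\alpha(K)}$. The \emph{coarse space} of a global space is $|Y|=\colim_{\Glo^{\mathrm{op}}}Y$. For a $G$-CW-complex $A$ the natural map $|A\gq G|\to A/G$ is an equivalence.

The $\infty$-category $\Spgl$ is the localization of orthogonal spectra at the maps that induce isomorphisms on $\pi_*^G$ for all groups $G$. It has the following properties.
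\begin{enumerate}
  \item[(G1)] It is stable and presentably symmetric monoidal, and it receives a symmetric monoidal left adjoint $\Sigma^\infty_+$ from global spaces. The objects $\Sigma^\infty_+\B G$ are compact generators, and $\map(\Sigma^\infty_+\B G,X)\simeq X^G$.
  \item[(G2)] It has a t-structure detected by the groups $\pi_*^G$, whose heart is the category of global functors. For an abelian group $A$ we write $HA$ for the object of the heart given by the constant global functor with value $A$.
  \item[(G3)] The underlying $G$-spectrum functor preserves colimits and suspension spectra. In particular, geometric fixed points define a colimit-preserving functor $\Phi^G\colon\Spgl\to\Sp$, and for a pointed global space $Y$ the composite $\Sigma^\infty Y(G)\to(\Sigma^\infty Y)^G\to\Phi^G\Sigma^\infty Y$ is an equivalence.
  \item[(G4)] For a pointed $G$-space $A$ put $X^G_*(A)=\pi_*^G(X\wedge A)$. A homomorphism $\alpha\colon K\to G$ induces natural maps $\alpha^*\colon X^G_*(A)\to X^K_*(\alpha^*A)$, compatibly with composition. If $\alpha$ is surjective, it likewise induces a natural transformation $\alpha^*\colon\Phi^G\to\Phi^K$, which on suspension spectra is given by $Y(G)\to Y(K)$.
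\end{enumerate}

\subsection{Ultra-commutative ring spectra}
We let $\UCom$ be the localization of commutative orthogonal ring spectra at the same class of maps. All we need to know about it is contained in the next statement.

\begin{propn}\label{prop:ucom}
  The forgetful functor $\UCom\to\CAlg(\Spgl)\to\Spgl$ is monadic, and its monad $\PP$ preserves sifted colimits. There is a natural splitting $\PP\simeq\bigoplus_{n\ge0}\PP^n$ such that:
  \begin{enumerate}
    \item[(1)] $\PP^0X\simeq\Sph$, $\PP^1X\simeq X$, $\PP^n0\simeq0$ for $n>0$, and naturally
    \[\PP^n(X\oplus Y)\simeq\bigoplus_{i+j=n}\PP^iX\otimes\PP^jY.\]
    \item[(2)] $\PP^n(\Sigma^\infty_+\B G)\simeq\Sigma^\infty_+\B(\Sigma_n\wr G)$.
    \item[(3)] The ring $\pi_0^e\PP(\Sph^{\oplus k})$ is polynomial on the $k$ canonical classes.
  \end{enumerate}
\end{propn}
\begin{proof}
  In the Lie case, the functor $\UCom\to\CAlg(\Spgl)$ is both monadic and comonadic \cite[Appendix~B]{Sch26}. The composite to $\Spgl$ is therefore a conservative right adjoint that preserves sifted colimits. By \cite[5.4.3]{Sch18} the monad is computed on positively flat orthogonal spectra by $X\mapsto\bigvee_nX^{\wedge n}/\Sigma_n$. The formulas in (1) hold on the point-set level, and the smash products in them are derived because symmetric powers of flat spectra are flat \cite[5.4.1]{Sch18}. For (2), model $\B G$ by the orthogonal space $\mathbf L(V,-)/G$ of linear isometric embeddings, with $V\neq0$ faithful. Its $n$th symmetric power is $\mathbf L(V^n,-)/(\Sigma_n\wr G)$, see \cite[2.1.5]{Sch18}. For $G=e$ this shows that $\pi_0^e\PP^n\Sph$ is infinite cyclic, generated by the $n$th power of the canonical class, so (3) follows from (1).

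  In the finite case, $\UCom$ is modelled by Hausmann's global model structure on commutative symmetric ring spectra \cite[Remark~5.6]{LLP}, \cite{Hau19}, and it is monadic over $\Spgl$ \cite[\S5.2]{LLP}. Filtered colimits and geometric realizations are homotopical in this model and are computed on underlying spectra. The same point-set identities hold, with injections of finite sets in place of linear isometric embeddings.
\end{proof}

\subsection{Constant global spectra}
\begin{defn}
  A global spectrum $X$ is \emph{constant} if $X^e\to X^G$ is an equivalence for every group $G$. We write $\Spconst\subseteq\Spgl$ for the full subcategory of constant objects, and $\UCom^{\mathrm c}\subseteq\UCom$ for its preimage.
\end{defn}

In terms of the splitting $\Sigma^\infty_+\B G\simeq\Sph\oplus\Sigma^\infty\B G$, the spectrum $X$ is constant if and only if $\map(\Sigma^\infty\B G,X)\simeq0$ for all $G$. The inclusion of $\Spconst$ thus has a left adjoint $L$, whose kernel $\mathcal K$ is the localizing subcategory generated by the objects $\Sigma^\infty\B G$.

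\begin{lemma}\label{lem:formal}\leavevmode
  \begin{enumerate}
    \item[(1)] $\Spconst$ is closed under limits, colimits, and truncations, and $L$ preserves connective objects.
    \item[(2)] $A\mapsto HA$ is an equivalence from abelian groups to the constant objects of the heart.
    \item[(3)] $\mathcal K$ is a tensor ideal, so that $L$ is a symmetric monoidal localization.
    \item[(4)] For a global space $Y$ we have naturally $\map(\Sigma^\infty_+Y,HA)\simeq C^*(|Y|;A)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The closure properties follow from (G1) and (G2). If $X$ is connective, then the map $LX\to\tau_{<0}LX$ has constant target and vanishes on $X$. It is therefore null, which forces $\tau_{<0}LX\simeq0$.

  In a global functor with invertible inflations from $e$, restriction to $e$ identifies all values with one abelian group and all restrictions with the identity. The transfers are then determined by the double coset formula $\mathrm{res}^G_e\circ\mathrm{tr}^G_H=\chi(G/H)\cdot\mathrm{res}^H_e$. This proves (2).

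  For (3), note that $\Sigma^\infty\B G\otimes\Sigma^\infty_+\B K$ is the fiber of the map $\Sigma^\infty_+\B(G\times K)\to\Sigma^\infty_+\B K$, which $L$ inverts. In (4), both sides take colimits to limits, and both restrict to the constant functor with value $A$ on $\Glo$.
\end{proof}

\section{Constant Mackey and Tambara functors}\label{sec:tambara}
In this section we prove Theorem~\ref{intro:tambara} and compute $L\Sph$ in the finite case. We fix a finite group $G$.

\subsection{From bispans to polynomials}
Let $\GG_G$ be the $(2,1)$-category of functors from $BG$ to finite groupoids. It contains the category $\F_G$ of finite $G$-sets as a full subcategory, and $\pi=\pi_0\colon\GG_G\to\F_G$ is left adjoint to the inclusion. We call a map in $\GG_G$ a \emph{covering} if it is faithful, that is, if its homotopy fibers are finite sets.

Coverings are stable under base change. Pullback along a covering $n$ has a right adjoint $n_*$, which forms products over the fibers of $n$ and preserves coverings. With the coverings as both additive and multiplicative maps, $\GG_G$ is thus a ring context in the sense of \cite[\S4]{CHLL2}. We obtain $(2,1)$-categories $\Span(\GG_G)$ and $\Bispan(\GG_G)$, in which the morphisms from $X$ to $Y$ are the diagrams
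\begin{equation}\label{eq:bispan}
  X\xleftarrow{\ r\ }B\xrightarrow{\ t\ }Y
  \qquad\text{and}\qquad
  X\xleftarrow{\ r\ }A\xrightarrow{\ n\ }B\xrightarrow{\ t\ }Y,
\end{equation}
respectively, where $n$ and $t$ are coverings. In both, finite products are given by disjoint unions. We write $i$ for the inclusion of $\GG_G^{\mathrm{op}}$ as the backward maps.

\begin{defn}
  A \emph{Tambara functor} on $\GG_G$ is a product-preserving functor $R\colon\Bispan(\GG_G)\to\Spc$ such that every $\pi_0R(X)$ is a group under addition. A functor $R$ on $\Span(\GG_G)$ or $\Bispan(\GG_G)$ is \emph{constant} if the restriction $R(\pi_0X)\to R(X)$ is an equivalence for every $X\in\GG_G$.
\end{defn}

\begin{defn}
  For a $G$-set $X$, let $\N[X]$ be the semiring of polynomials with variables in $X$. The category $\Poly_G$ has the finite $G$-sets as objects. A morphism from $X$ to $Y$ is a $G$-map $Y\to\N[X]$, and composition is substitution. The families of linear forms make up a wide subcategory $\Lin_G$.
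\end{defn}

Finite products in $\Poly_G$ and $\Lin_G$ are again disjoint unions. We write $j$ for the functor from $\F_G^{\mathrm{op}}$ to either category that sends $Y\to X$ to $Y\to X\subseteq\N[X]$.

\begin{construction}
  Define $q\colon\Bispan(\GG_G)\to\Poly_G$ on objects by $q(X)=\pi_0X$. We send the bispan in \eqref{eq:bispan} to the family of polynomials
  \[
    [y]\longmapsto\sum_{b\in B_y}\ \prod_{a\in A_b}[r(a)]\ \in\N[\pi_0X],
  \]
  where $B_y$ and $A_b$ denote homotopy fibers.

  As $\Poly_G$ is a $1$-category, we only have to check compatibility with composition, and for this we may forget the action. A bispan from $\emptyset$ to $X$ is a covering $E\to X$, and composing with \eqref{eq:bispan} takes it to the covering $n_*r^*E\to B\to Y$. The fiber of the latter over $y$ is $\coprod_{b\in B_y}\prod_{a\in A_b}E_{r(a)}$. So the polynomials above express the degrees of the new covering in terms of the degrees of $E$. Every function $\pi_0X\to\N$ is the degree of a covering, and a polynomial is determined by its values on natural numbers. Hence $q$ is a functor.

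  The functor $q$ preserves finite products, satisfies $qi=j\pi$, and restricts to $\Span(\GG_G)\to\Lin_G$.
\end{construction}

\subsection{The localization theorem}
\begin{thm}\label{thm:localization}
  The functors $q\colon\Bispan(\GG_G)\to\Poly_G$ and $q\colon\Span(\GG_G)\to\Lin_G$ are localizations of $\infty$-categories at the backward morphisms associated with the maps $X\to\pi_0X$.
\end{thm}
\begin{proof}
  We treat bispans first. We write $(-)^*$ for restriction and $(-)_!$ for left Kan extension of space-valued functors. We claim that the Beck--Chevalley map
  \begin{equation}\label{eq:BC}
    \pi_!\,i^*R\longrightarrow j^*q_!R
  \end{equation}
  is an equivalence for every functor $R\colon\Bispan(\GG_G)\to\Spc$. Both sides preserve colimits, so we may assume that $R$ is corepresented by some $X$. The target is then the presheaf $\Map_G(-,\N[\pi_0X])$ on $\F_G$.

  For a groupoid $Z$ with $G$-action, not necessarily finite, put $SZ=\coprod_{m\ge0}(Z^m)_{h\Sigma_m}$. This is the groupoid of finite sets equipped with a map to $Z$. For $Y\in\GG_G$, equivariant maps $Y\to SZ$ therefore classify diagrams $Z\leftarrow B\to Y$ in which $B\to Y$ is a covering, compatibly with pullback in $Y$. Applying this twice gives
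  \[
    i^*R\simeq\Map_G(-,SSX).
  \]
  This presheaf is the filtered colimit of the presheaves represented by the finite $G$-invariant unions of components of $SSX$. It follows that $\pi_!i^*R\simeq\Map_G(-,\pi_0SSX)$. As $\pi_0SZ$ is the free commutative monoid on $\pi_0Z$, we have $\pi_0SSX=\N[\pi_0X]$. Under this identification, the unit $i^*R\to\pi^*\pi_!i^*R$ sends a bispan to its image under $q$. The same is true of the map $i^*R\to i^*q^*q_!R=\pi^*j^*q_!R$, to which \eqref{eq:BC} is adjoint. This proves the claim.

  By the claim, $i^*$ carries the unit $R\to q^*q_!R$ to the unit $i^*R\to\pi^*\pi_!i^*R$. Now $\pi$ is a localization at the maps $X\to\pi_0X$, since it has a fully faithful right adjoint, and $i^*$ is conservative. So the unit of $q_!\dashv q^*$ is invertible at $R$ if and only if $R$ is constant. Every functor in the image of $q^*$ is constant and $q^*$ is conservative, so the triangle identity shows that the counit is invertible as well. Thus $q^*$ is fully faithful, with image the constant functors.

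  The functor from the localization of $\Bispan(\GG_G)$ to $\Poly_G$ therefore induces an equivalence on $\Fun(-,\Spc)$. It is fully faithful by the Yoneda lemma, and it is clearly essentially surjective. The proof for spans is the same, with $SX$ in place of $SSX$.
\end{proof}

\begin{cor}\label{cor:finite}
  In the finite case, the unit map $\Sph\to H\Z$ induces an equivalence $L\Sph\simeq H\Z$.
\end{cor}
\begin{proof}
  By \cite{Lenz,CLL} there is an equivalence $\Spgl\simeq\Fun^\times(\Span(\GG_e),\Sp)$ that takes $X$ to a functor $BK\mapsto X^K$, with backward functoriality given by restriction and inflation. Theorem~\ref{thm:localization} therefore identifies $\Spconst$ with $\Fun^\times(\Lin_e,\Sp)$. The object $L\Sph$ corepresents evaluation at the one-point set $*$. As $\Lin_e$ is semiadditive, this object is the pointwise group completion of $\Lin_e(*,-)$. So $(L\Sph)^e$ is the group completion of $\Lin_e(*,*)=\N$. This is the discrete group $\Z$, generated by the unit, and $L\Sph\to H\Z$ is thus an equivalence on all fixed points.
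\end{proof}

\subsection{Strictly commutative equivariant rings}
\begin{cor}\label{cor:G-rings}
  The $\infty$-category of constant Tambara functors on $\GG_G$ is equivalent to the localization of the category of simplicial commutative rings with $G$-action at the maps that are weak equivalences on $H$-fixed points for all $H\le G$.
\end{cor}
\begin{proof}
  By Theorem~\ref{thm:localization}, constant Tambara functors are the grouplike objects of $\Fun^\times(\Poly_G,\Spc)$. Call a product-preserving functor $\Poly_G\to\mathrm{Set}$ a \emph{model}. By \cite[5.5.9.3]{HTT}, our $\infty$-category is obtained from the grouplike simplicial models by inverting the objectwise weak equivalences.

  Commutative semirings with $G$-action embed fully faithfully into models by $R\mapsto\Map_G(-,R)$. The free models are the images of the semirings $\N[X]$ for arbitrary $G$-sets $X$. For a simplicial model $M$, let $M'\to M$ be the diagonal of its standard free resolution. This is a natural weak equivalence, and $M'$ is degreewise of the form $\N[X]$. Let $M'\to M''$ be the degreewise group completion $\N[X]\to\Z[X]$.

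  The monoid $\N[X]^H$ is free commutative on the orbit sums of monomials, and its group completion is $\Z[X]^H$. So $(M')^H\to(M'')^H$ induces a weak equivalence of classifying spaces, and it is itself a weak equivalence when $M$ is grouplike. The natural zig-zag $M\leftarrow M'\to M''$ now shows that the inclusion of simplicial commutative rings with $G$-action into grouplike simplicial models induces an equivalence of localizations.
\end{proof}

\section{Constant spectra for compact Lie groups}\label{sec:lie}
The purpose of this section is to prove Theorem~\ref{intro:additive} in the following form.

\begin{thm}\label{thm:additive}
  In both the Lie case and the finite case, the unit map induces an equivalence $L\Sph\simeq H\Z$. There is a symmetric monoidal equivalence $\Spconst\simeq\D(\Z)$ under which $X\mapsto X^e$ corresponds to the forgetful functor to spectra.
\end{thm}

We work in the Lie case until the end of the section, and we let $C$ be the cofiber of $\Sph\to H\Z$. The main point is to show that $\map(C,Hk)\simeq0$ for $k=\F_p$ and for $k=\Q$.

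\subsection{The rank filtration}
The \emph{rank} of a group is the dimension of a maximal torus. It does not increase on passing to subgroups or quotients.

\begin{construction}
  For $r\ge-1$, let $\Gamma_rX\to X$ be the colocalization onto the localizing subcategory generated by the $\Sigma^\infty_+\B K$ with $K$ of rank at most $r$. This map is an equivalence on $K$-fixed points for all such $K$. We have $\Gamma_{-1}X\simeq0$ and $X\simeq\colim_r\Gamma_rX$, and $\Gamma_r$ preserves colimits because the generators are compact. We put $\gr_rX=\Gamma_rX/\Gamma_{r-1}X$.

  Let $E_rG$ be the universal $G$-space for the family of subgroups of rank at most $r$. Then $(E_rG\gq G)(K)\subseteq\Map(\B K,\B G)$ consists of the components of those homomorphisms whose image has rank at most $r$. These are all components if $K$ has rank at most $r$. Moreover, $E_rG\gq G$ is a colimit of objects $\B H$ with $H$ of rank at most $r$. Hence (G3) gives
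  \begin{equation}\label{eq:Gamma}
    \Gamma_r\Sigma^\infty_+\B G\simeq\Sigma^\infty_+(E_rG\gq G).
  \end{equation}
\end{construction}

To compare a group with its maximal torus we use two classical results of Oliver.

\begin{lemma}\label{lem:oliver}
  Let $N$ be the normalizer of a maximal torus of $G$, and let $A$ be a $G$-CW-complex. Then $H^*(A/G;k)\to H^*(A/N;k)$ is injective for every abelian group $k$, and bijective for $k=\Q$.
\end{lemma}
\begin{proof}
  The closed manifold $G/N$ is rationally acyclic. Oliver's transfer is a map in the opposite direction whose composite with the given one is multiplication by $\chi(G/N)=1$, see \cite{LMM}. For the second claim it suffices to treat $A=G/H$, where it says that the orbit space of $G/N$ by $H$ is rationally acyclic. This is an instance of the Conner conjecture \cite{Oli,LMM}: if a finite $H$-CW-complex is acyclic for some coefficient group, then so is its orbit space.
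\end{proof}

\subsection{Finite coefficients}
\begin{propn}\label{prop:modp}
  The map $\map(X,H\F_p)\to\map(\Gamma_0X,H\F_p)$ is an equivalence for every global spectrum $X$.
\end{propn}
\begin{proof}
  It suffices to treat $X=\Sigma^\infty_+\B G$. By \eqref{eq:Gamma} and Lemma~\ref{lem:formal}(4), we must show that $E_0G/G$ is $\F_p$-acyclic. By Lemma~\ref{lem:oliver} we may assume that the identity component of $G$ is a torus $T$.

  The class of the extension $T\to G\to\pi_0G$ in $H^2(\pi_0G;T)$ is torsion, so it comes from a finite subgroup of $T$. Hence there is a finite subgroup $G_1\le G$ with $G=TG_1$. The orbit $O=G/G_1$ is a torsor for the torus $S=T/(T\cap G_1)$, compatibly with the conjugation action of $G$ on $S$. Let $O_m$ be the quotient of $O$ by the $m$-torsion subgroup of $S$. This is a $G$-orbit with finite isotropy, and it is the $S$-torsor induced from $O$ along the $m$th power map of $S$. Let $A$ be the mapping telescope of $O_{1!}\to O_{2!}\to O_{3!}\to\cdots$.

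  Let $F\le G$ be finite. The obstruction to the existence of an $F$-fixed point in $O_m$ is $m$ times the class of $O$ in $H^1(F;S)$, so it vanishes once $|F|$ divides $m$. Choosing a fixed point identifies a tail of the sequence $(O_{n!})^F$ with a sequence of copies of the compact abelian group $S^F$, in which the $n$th map is the $(n+1)$st power map. A power map of $S^F$ whose exponent is divisible by $p\cdot|\pi_0S^F|$ factors through the $p$th power map of a torus, and so is zero on reduced $\F_p$-homology. Thus $A^F$ is $\F_p$-acyclic.

  Infinite subgroups have no fixed points in $A$ or in $E_0G$. The map $A\to E_0G$ is therefore an $\F_p$-homology isomorphism on all fixed point spaces. The orbit space of a $G$-CW-complex is the homotopy colimit of its fixed point diagram, so $A/G\to E_0G/G$ is an $\F_p$-homology isomorphism as well. Finally, $A/G$ is a ray.
\end{proof}

\subsection{Weights}
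The rational analogue of Proposition~\ref{prop:modp} is false, since $E_0U(1)/U(1)$ has the rational homology of $\mathbb{CP}^\infty$. We will use the self-maps of tori instead. For every torus we write $\psi$ for its \emph{fourth} power map. With this choice $B\psi$ acts on $H_d(BT;\Q)$ as multiplication by $2^d$.

\begin{defn}
  Let $V$ be a rational vector space with an endomorphism $\phi$. An element has \emph{weight} $w\in\Z$ if it is killed by a power of $\phi-2^w$. We say that $V$ has \emph{negative weights} if it is spanned by elements of negative weight, and we define \emph{non-negative weights} in the same way.

  A global spectrum $X$ is \emph{negative} if $\Q\otimes\pi_*\Phi^TX$ has negative weights with respect to $\psi^*$ for every torus $T$, including the trivial one.
\end{defn}

The space $V$ has negative weights if and only if every element is killed by a product of operators $\phi-2^w$ with $w<0$, and likewise for non-negative weights. Both conditions therefore pass to invariant subspaces, quotients, extensions, and increasing unions. In particular, the cofiber of a map between negative global spectra is negative.

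Let $T$ be a torus of rank $r>0$, and let $E=E_{r-1}T$ be the universal space for its proper subgroups. Then $\psi^*E$ is another such universal space, so there is a $T$-homotopy equivalence $f\colon E\to\psi^*E$, unique up to homotopy. For a global spectrum $X$ we obtain an endomorphism $f_*^{-1}\psi^*$ of $X^T_*(E_+)$. Together with the maps $\psi^*$ it defines an endomorphism of the isotropy separation sequence
\begin{equation}\label{eq:isotropy}
  \cdots\to X^T_m(E_+)\to\pi^T_mX\to\pi_m\Phi^TX\to X^T_{m-1}(E_+)\to\cdots.
\end{equation}

\begin{lemma}\label{lem:tori}\leavevmode
  \begin{enumerate}
    \item[(1)] $H_*(E/T;\Q)$ has non-negative weights with respect to the map induced by $f$.
    \item[(2)] $\Q\otimes H\Z^T_*(E_+)$ is concentrated in positive degrees and has negative weights with respect to $f_*^{-1}\psi^*$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We take for $E$ the realization of the semisimplicial $T$-space $[s]\mapsto(\coprod_HT/H)^{s+1}$, where $H$ runs through the proper subgroups. Its space of $s$-simplices is a disjoint union of tori $A=T/H_0\times\dots\times T/H_s$. On each of these, $T$ acts by translation through a homomorphism with image of positive dimension. We take for $f$ the map given by the fourth power map on every $A$.

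  The skeletal spectral sequence for $H_*(E/T;\Q)$ has $E^1_{s,m}=\bigoplus_AH_m(A/T;\Q)$. Each $A/T$ is a torus, so $f$ acts on $E^1_{s,m}$ by $4^m$. This proves (1).

  For (2), the spectral sequence has $E^1_{s,m}=\bigoplus_A\Q\otimes H\Z^T_m(A_+)$. Let $a=\dim A$. The tangent bundle of $A$ is equivariantly isomorphic to $A\times\mathbb R^a$ with trivial action on $\mathbb R^a$. Equivariant Atiyah duality therefore gives a commutative square
  \[
    \begin{tikzcd}
      H\Z^T_m(A_+)\ar[r,"\cong"]\ar[d,"\mathrm{res}^T_e"']&H^{a-m}(A/T;\Z)\ar[d]\\
      H_m(A;\Z)\ar[r,"\cong"]&H^{a-m}(A;\Z).
    \end{tikzcd}
  \]
  The projection $A\to A/T$ is a split surjection of tori that lowers the dimension. Hence $\mathrm{res}^T_e$ is injective, and its source vanishes for $m\le0$. The same applies to $\psi^*A$, which has the same orbit space.

  After restriction to the trivial group, the two maps
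  \[
    \psi^*,\,f_*\colon H\Z^T_m(A_+)\longrightarrow H\Z^T_m(\psi^*A_+)
  \]
  become the identity of $H_m(A;\Z)$ and multiplication by $4^m$, respectively. So $f_*=4^m\psi^*$, and both maps are injective. They are rational isomorphisms because source and target have the same finite rank. Thus $f_*$ is an isomorphism of spectral sequences, and $f_*^{-1}\psi^*$ acts on $E^1_{s,m}$ by $4^{-m}$. As only $m\ge1$ contributes, (2) follows.
\end{proof}

\begin{propn}\label{prop:C-negative}
  The global spectrum $C$ is negative.
\end{propn}
\begin{proof}
  The spectrum $\Phi^eC=C^e$ is rationally trivial. Let $T$ be a nontrivial torus. We have $\pi_*^TH\Z=\Z$, concentrated in degree $0$. By \eqref{eq:isotropy} and Lemma~\ref{lem:tori}(2), the group $\Q\otimes\pi_m\Phi^TH\Z$ is one-dimensional and spanned by the unit for $m=0$, and it is isomorphic to $\Q\otimes H\Z^T_{m-1}(E_+)$ for $m\neq0$. Since $\Phi^T\Sph$ is the sphere spectrum, we get
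  \[
    \Q\otimes\pi_m\Phi^TC\cong\Q\otimes H\Z^T_{m-1}(E_+)
  \]
  for all $m$, compatibly with the endomorphisms. The claim follows from Lemma~\ref{lem:tori}(2).
\end{proof}

\subsection{Rational coefficients}
We will now show:

\begin{propn}\label{prop:rational}
  If $X$ is a negative global spectrum, then $\map(X,H\Q)\simeq0$.
\end{propn}

This needs two lemmas. Fix $r\ge0$ and a torus $T$ of rank $r$. For a group $G$ of rank $r$, let $Q_G$ be the cofiber of $(E_{r-1}G\gq G)_+\to\B G_+$, so that $\gr_r\Sigma^\infty_+\B G\simeq\Sigma^\infty Q_G$. The pointed space $Q_G(K)$ consists of a base point together with those components of $\Map(\B K,\B G)$ whose image has rank $r$.

For a torus $T'$, evaluation at the base point gives $\Map(\B T',\B T)\simeq\Hom(T',T)\times BT$. Let $I\subseteq\Map(\B T,\B T)$ be the monoid formed by the components of the surjective homomorphisms. It acts on $Q_T$ from the left, and $Q_T(T)=I_+$.

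Suppose that $Z$ is a global spectrum with $Z^K\simeq0$ for all $K$ of rank less than $r$. Then
\begin{equation}\label{eq:layer}
  \map(\Sigma^\infty Q_T,Z)\simeq Z^T\simeq\Phi^TZ.
\end{equation}
This spectrum has a right action of $I$, in which $\psi$ acts as $\psi^*$. Evaluation defines a natural map
\[
  \epsilon_Z\colon Z^T\otimes_I\Sigma^\infty Q_T\longrightarrow Z,
\]
where $\otimes_I$ is the relative tensor product over the monoid ring $\Sigma^\infty_+I$.

\begin{lemma}\label{lem:layers}
  Let $Z=\gr_rX$ for a global spectrum $X$. Then $\epsilon_Z$ induces an equivalence on $\map(-,H\Q)$, and on $\Phi^{T'}$ for every torus $T'$.
\end{lemma}
\begin{proof}
  The source and target of $\epsilon_Z$ preserve colimits in $X$, depend only on $\Gamma_rX$, and vanish on $\Sigma^\infty_+\B K$ for $K$ of rank less than $r$. We may therefore assume that $Z=\Sigma^\infty Q_G$ for a group $G$ with maximal torus $T$. Let $N$ be the normalizer of $T$. The finite group $W=N/T$ acts on $\B T=(G/T)\gq G$ over $\B G$, and we get a map
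  \[
    u\colon(\Sigma^\infty Q_T)_{hW}\longrightarrow\Sigma^\infty Q_G.
  \]

  If the image of $\alpha\colon T'\to G$ has rank $r$, then it is a maximal torus. The fiber $(G/T)^{\alpha(T')}$ of $\Map(\B T',\B T)\to\Map(\B T',\B G)$ over $\alpha$ is then a free and transitive $W$-set. Hence $Q_T(T')_{hW}\simeq Q_G(T')$, and $\Phi^{T'}u$ is an equivalence by (G3).

  Let $\tilde E$ be the cofiber of $(E_{r-1}G)_+\to S^0$. By Lemma~\ref{lem:formal}(4), the map induced by $u$ on $H\Q$-cohomology is
  \[
    \tilde H^*(\tilde E/G;\Q)\longrightarrow\tilde H^*(\tilde E/T;\Q)^W\cong\tilde H^*(\tilde E/N;\Q).
  \]
  This is an isomorphism by Lemma~\ref{lem:oliver}.

  It remains to identify $\epsilon_Z$ with $u$. By \eqref{eq:layer} and (G3), the right module $(\Sigma^\infty Q_T)^T\simeq\Sigma^\infty_+I$ is free on the identity. So $\epsilon$ is an equivalence for $\Sigma^\infty Q_T$, and hence also for the colimit $(\Sigma^\infty Q_T)_{hW}$. Moreover, $u^T\simeq\Phi^Tu$ is an equivalence. The naturality square of $\epsilon$ for the map $u$ now gives the identification.
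\end{proof}

Put $\Lambda=H_*(I;\Q)$, a non-negatively graded ring. On $\Hom(T',T)\times BT$, precomposition and postcomposition with $\psi$ have the same effect on the first factor. On the second factor they act by the identity and by $B\psi$, respectively. Therefore
\begin{equation}\label{eq:commute}
  \psi x=2^{|x|}\,x\psi\qquad\text{for all homogeneous }x\in H_*(\Map(\B T',\B T);\Q),
\end{equation}
and in particular for $x\in\Lambda$. If $M$ is a graded right $\Lambda$-module and $M'$ is a graded left $\Lambda$-module, it follows that
\[
  \theta(m)=2^{|m|}\,m\psi\qquad\text{and}\qquad\theta'(m')=2^{-|m'|}\,\psi m'
\]
are natural $\Lambda$-linear endomorphisms of $M$ and of $M'$.

\begin{lemma}\label{lem:tor}
  Suppose that $M$ has negative weights with respect to $\psi$, and that $M'$ is concentrated in non-negative degrees.
  \begin{enumerate}
    \item[(1)] $\Tor^\Lambda(M,M')$ has negative weights with respect to $\theta'$.
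    \item[(2)] If $M'$ has non-negative weights with respect to $\psi$, then $\Tor^\Lambda(M,M')=0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  On the part of $M\otimes_\Lambda M'$ of degree $t$ we have $\theta\otimes1=2^t(1\otimes\theta')$. Applying this to a free resolution of $M'$ shows that
  \begin{equation}\label{eq:theta}
    \theta=2^t\theta'\quad\text{on }\Tor^\Lambda_{s,t}(M,M'),
  \end{equation}
  where $t$ is the internal degree.

  The module $M$ is the direct sum of the submodules $M_{(a)}=\bigcup_k\ker(\theta-2^a)^k$ for $a\in\Z$, because an element of degree $d$ and weight $w$ lies in $M_{(d+w)}$. As $w<0$, the submodule $M_{(a)}$ is concentrated in degrees greater than $a$. So $\Tor_{s,t}^\Lambda(M_{(a)},M')$ vanishes unless $t>a$. By \eqref{eq:theta}, all its elements have weight $a-t$ with respect to $\theta'$. This proves (1).

  In the situation of (2), the module $M'$ is similarly the direct sum of the submodules $M'_{(c)}=\bigcup_k\ker(\theta'-2^{-c})^k$. An element of degree $d$ and weight $w\ge0$ lies in $M'_{(d-w)}$, so $M'_{(c)}$ is concentrated in degrees at least $c$. Hence $\Tor^\Lambda_{s,t}(M_{(a)},M'_{(c)})$ vanishes unless $t>a+c$. But its elements have both weight $a-t$ and weight $-c$ with respect to $\theta'$, so it also vanishes unless $t=a+c$.
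\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
  Put $X_r=X/\Gamma_{r-1}X$, so that $X_0=X$ is negative. Assuming that $X_r$ is negative, we will show that $\map(\gr_rX,H\Q)\simeq0$ and that $X_{r+1}$ is negative. The proposition then follows by induction, since $X\simeq\colim_r\Gamma_rX$.

  Let $Z=\gr_rX$ and consider the cofiber sequence $Z\to X_r\to X_{r+1}$. The underlying $T$-spectrum of $X_{r+1}$ is trivial, so $Z^T\simeq\Phi^TZ\simeq\Phi^TX_r$. Thus the right $\Lambda$-module $M=\Q\otimes\pi_*Z^T$ has negative weights. For a pointed space $Y$ with a left action of $I$ there is a natural convergent spectral sequence \cite[7.2.1.19]{HA}
  \begin{equation}\label{eq:kunneth}
    \Tor^\Lambda\big(M,\tilde H_*(Y;\Q)\big)\Longrightarrow\Q\otimes\pi_*(Z^T\otimes_I\Sigma^\infty Y).
  \end{equation}

  First take $Y=|Q_T|$. For $r=0$ this is $S^0$, and for $r>0$ it is the cofiber of $(E/T)_+\to S^0$. Since $E\gq T\to\B T$ is a monomorphism, the self-map of $E\gq T$ covering $\psi$ is unique, so it is the one induced by $f$. By Lemma~\ref{lem:tori}(1), $\tilde H_*(Y;\Q)$ therefore has non-negative weights. Lemma~\ref{lem:tor}(2) and \eqref{eq:kunneth} show that $Z^T\otimes_I\Sigma^\infty|Q_T|$ is rationally trivial. By Lemmas~\ref{lem:layers} and~\ref{lem:formal}(4), $\map(Z,H\Q)$ is the spectrum of rational cochains on this spectrum, so it vanishes.

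  Next take $Y=Q_T(T')$ for a torus $T'$. By Lemma~\ref{lem:layers}, (G3), and (G4), we have $\Phi^{T'}Z\simeq Z^T\otimes_I\Sigma^\infty Y$, with $\psi^*$ acting by precomposition on $Y$. By \eqref{eq:commute}, precomposition with $\psi$ induces $\theta'$ on $\tilde H_*(Y;\Q)$. Lemma~\ref{lem:tor}(1) and \eqref{eq:kunneth} now show that $\Q\otimes\pi_*\Phi^{T'}Z$ has negative weights. So $Z$ is negative, and hence so is $X_{r+1}$.
\end{proof}

\subsection{The additive comparison}
\begin{proof}[Proof of Theorem~\ref{thm:additive}]
  Propositions~\ref{prop:C-negative} and~\ref{prop:rational} give $\map(C,H\Q)\simeq0$. The forgetful functor from the Lie case to the finite case has a fully faithful left adjoint \cite[4.5.1]{Sch18}, and $\Gamma_0$ is the resulting colocalization. So $\map(\Gamma_0C,H\F_p)$ is the mapping spectrum from $C$ to $H\F_p$ in the finite case, which vanishes by Corollary~\ref{cor:finite}. By Proposition~\ref{prop:modp} we get $\map(C,H\F_p)\simeq0$ for all primes $p$.

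  The constant spectrum $LC$ is connective. If $LC/p$ were nonzero, then its lowest homotopy group would be killed by $p^2$ and so would map nontrivially to $\F_p$. By Lemma~\ref{lem:formal}(2) this would give a nonzero map from $LC/p$ to a shift of $H\F_p$, contradicting $\map(LC,H\F_p)\simeq0$. Thus $LC$ is rational. The same argument with $H\Q$ shows that $LC\simeq0$, that is, $L\Sph\simeq H\Z$. In the finite case this was Corollary~\ref{cor:finite}.

  In either case, $\Spconst$ is a presentably symmetric monoidal stable $\infty$-category. Its unit $L\Sph$ corepresents the conservative and colimit-preserving functor $X\mapsto X^e$, so it is a compact generator, and its endomorphism ring is $\Z$. The second claim is therefore an instance of \cite[7.1.2.7]{HA}.
\end{proof}

\begin{cor}
  The $\infty$-category $\D(\Z)$ is the Verdier quotient of $\Spgl$ by the reduced suspension spectra $\Sigma^\infty\B G$. The graded endomorphism ring of $H\F_p$ in $\Spgl$ is exterior on the Bockstein.\qed
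\end{cor}

\section{Constant ultra-commutative ring spectra}\label{sec:rings}
In this section we prove Theorem~\ref{intro:rings}. From now on we identify $\Spconst$ with $\D(\Z)$ by means of Theorem~\ref{thm:additive}.

\subsection{Localizing symmetric powers}
\begin{propn}\label{prop:compatible}
  If $L$ inverts a map of global spectra $g$, then it inverts $\PP^ng$ for every $n\ge0$.
\end{propn}
\begin{proof}
  We first show by induction on $n\ge1$ that $\PP^n$ preserves $\mathcal K$. By the induction hypothesis, Proposition~\ref{prop:ucom}(1), and Lemma~\ref{lem:formal}(3), we have
  \begin{equation}\label{eq:additive-on-K}
    L\PP^n(X\oplus K)\simeq L\PP^nX\oplus L\PP^nK\qquad\text{for }X\in\Spgl\text{ and }K\in\mathcal K.
  \end{equation}
  So the restriction of $L\PP^n$ to $\mathcal K$ preserves finite coproducts. It also preserves sifted colimits, being a retract of $L\PP$. It thus preserves all colimits, and it suffices to see that it vanishes on the generators $K=\Sigma^\infty\B G$. Take $X=\Sph$ in \eqref{eq:additive-on-K}. By Proposition~\ref{prop:ucom}(2), both $L\PP^n(\Sigma^\infty_+\B G)$ and $L\PP^n\Sph$ are equivalent to $L\Sph\simeq\Z$. Hence $\Z\simeq\Z\oplus L\PP^nK$, and $L\PP^nK\simeq0$.

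  Now let $g\colon X\to Y$ have fiber $K\in\mathcal K$. Then $g$ is the realization of the inclusion of the constant simplicial object $X$ into the bar construction $[m]\mapsto X\oplus K^{\oplus m}$. By \eqref{eq:additive-on-K}, the functor $L\PP^n$ inverts this inclusion in each degree. So it inverts $g$.
\end{proof}

\begin{cor}\label{cor:monad}
  The forgetful functor $\UCom^{\mathrm c}\to\D(\Z)$ is monadic, and its monad is given by $\LP M\simeq L\PP M$. For every global spectrum $X$, the localization map $\PP X\to L\PP X\simeq\LP LX$ is a map of ultra-commutative ring spectra.
\end{cor}
\begin{proof}
  Let $\mathcal E$ be the monoidal $\infty$-category of those endofunctors of $\Spgl$ that preserve the maps inverted by $L$. By Proposition~\ref{prop:compatible}, $\PP$ is an algebra in $\mathcal E$. The localization $L$ is compatible with the action of $\mathcal E$ on $\Spgl$, so we may apply \cite[2.2.1.9]{HA} to the operad for left modules. It shows that $\mathcal E$ acts on $\Spconst$ by $(F,M)\mapsto LFM$ and that $L$ is $\mathcal E$-linear. It also shows that the $\PP$-modules in $\Spconst$ form the full subcategory $\UCom^{\mathrm c}$ of the $\PP$-modules in $\Spgl$, with left adjoint induced by $L$. Both claims follow.
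\end{proof}

\subsection{The comparison with derived commutative rings}
We recall the definition of derived commutative rings from \cite[\S4.2]{Rak}. The symmetric algebra monad $\Sym$ on $\Flat$ extends to a monad $\LSym\simeq\bigoplus_n\LSym^n$ on $\D(\Z)$, where $\LSym^n$ is $n$-excisive, preserves sifted colimits, and extends $\Sym^n$. The $\infty$-category $\DAlg$ consists of the algebras over this monad. Its connective objects are the simplicial commutative rings.

\begin{defn}\label{def:admissible}
  An endofunctor of $\D(\Z)$ is \emph{admissible} if it preserves sifted colimits, takes $\Flat$ to $\Flat$, and preserves totalizations of cosimplicial objects of $\Flat$.
\end{defn}

In Appendix~\ref{app:monad} we show that $\LSym$ is the only admissible monad that extends $\Sym$. It remains to check that $\LP$ is such a monad.

\begin{lemma}\label{lem:LP-admissible}
  The functor $\LP$ is admissible.
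\end{lemma}
\begin{proof}
  We have $\LP\simeq\bigoplus_n\LP^n$ with $\LP^nM=L\PP^nM$. Each $\LP^n$ preserves sifted colimits, because $\Spconst$ is closed under colimits. As $L$ is symmetric monoidal,
  \[
    \LP^n(M\oplus M')\simeq\bigoplus_{i+j=n}\LP^iM\otimes\LP^jM'.
  \]
  The functor $\LP^0$ is constant, so this formula shows by induction that $\LP^n$ has degree at most $n$ in the sense recalled in the appendix. Propositions~\ref{prop:compatible} and~\ref{prop:ucom}(2) give $\LP^n\Z\simeq L\PP^n\Sph\simeq L\Sigma^\infty_+\B\Sigma_n\simeq\Z$. By the same formula, $\LP^n$ therefore preserves $\Lat$. Now Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{lemma}\label{lem:LP-sym}
  The restriction of $\LP$ to $\Flat$ is isomorphic to $\Sym$ as a monad.
\end{lemma}
\begin{proof}
  For $M\in\Flat$, the abelian group $\LP M$ is $\pi_0^e$ of an ultra-commutative ring spectrum, and so is a commutative ring. Maps of free $\LP$-algebras are ring homomorphisms for this structure, and this includes the multiplication $\LP\LP M\to\LP M$ of the monad. The unit $M\to\LP M$ thus extends to a natural ring homomorphism $\gamma\colon\Sym M\to\LP M$. This is a map of monads, since the two composites $\Sym\Sym M\to\LP M$ are ring homomorphisms that both restrict to $\gamma$ on the generators $\Sym M$.

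  Both functors preserve filtered colimits, so it suffices to show that $\gamma$ is bijective for $M=\Z^k$. By Corollary~\ref{cor:monad} and Proposition~\ref{prop:ucom}(3), $\gamma$ is then the map induced on $\pi_0^e$ by $\PP(\Sph^{\oplus k})\to L\PP(\Sph^{\oplus k})$. The source is a sum of global spectra $\Sigma^\infty_+\B K$, where $K$ is a product of symmetric groups. The base point $\Sph\to\Sigma^\infty_+\B K$ is inverted by $L$ and by $\pi_0^e$, and $\Sph\to L\Sph$ is inverted by $\pi_0^e$. Hence $\gamma$ is bijective.
\end{proof}

\begin{thm}\label{thm:rings}
  In both the Lie case and the finite case, there is an equivalence $\DAlg\simeq\UCom^{\mathrm c}$ that commutes with the forgetful functors to $\D(\Z)\simeq\Spconst$.
\end{thm}
\begin{proof}
  Lemmas~\ref{lem:LP-admissible} and~\ref{lem:LP-sym} and Proposition~\ref{prop:unique}(1) provide an equivalence of monads $\LSym\simeq\LP$ that extends $\gamma$. Now apply Corollary~\ref{cor:monad}.
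\end{proof}

\begin{cor}\label{cor:norms}
  There is a pullback square of $\infty$-categories
  \[
    \begin{tikzcd}
      \DAlg\ar[r,hook]\ar[d]&\UCom\ar[d]\\
      \CAlg(\D(\Z))\ar[r,hook]&\CAlg(\Spgl)
    \end{tikzcd}
  \]
  in which the vertical maps are the usual forgetful functors and the horizontal maps are fully faithful.
\end{cor}
\begin{proof}
  As $L$ is a symmetric monoidal localization, $\CAlg(\D(\Z))$ is the full subcategory of constant objects in $\CAlg(\Spgl)$. Theorem~\ref{thm:rings} therefore yields a pullback square, and we only have to identify its left vertical map. This map and the usual forgetful functor both lie over $\D(\Z)$. By \cite[4.7.3.8]{HA} they correspond to two maps from the free $\mathbb E_\infty$-algebra monad to $\LSym$. Both functors give $\LSym\Z^k$ its usual polynomial ring structure, so the two maps agree on $\pi_0$ for every lattice. They are thus homotopic by Proposition~\ref{prop:unique}(2).
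\end{proof}

\appendix
\section{The derived symmetric algebra monad}\label{app:monad}
This appendix proves the uniqueness statement for $\LSym$ used above. The method is that of \cite[\S3]{BM} and \cite{BCN}.

Following Eilenberg and Mac\,Lane, we say that the zero endofunctor of $\D(\Z)$ has degree $-1$, and that $F$ has \emph{degree at most $n$} if for every $M'$ the fiber of $F(-\oplus M')\to F(-)$ has degree at most $n-1$. By \cite[2.15]{BGMN}, a functor between stable $\infty$-categories is $n$-excisive if and only if it has degree at most $n$ and preserves the realizations of simplicial objects that are $m$-skeletal for some $m$.

\begin{lemma}\label{lem:criterion}
  Let $F=\bigoplus_nF_n$, where each $F_n$ preserves sifted colimits, has finite degree, and takes $\Lat$ to $\Flat$. Then $F$ is admissible. In particular, $\LSym$ is admissible.
\end{lemma}
\begin{proof}
  Every torsion-free abelian group is a filtered union of lattices, so $F$ preserves $\Flat$. By the result just quoted, each $F_n$ is $d$-excisive for some $d$. This condition is self-dual for functors between stable $\infty$-categories. Applying the same result to $F_n^{\mathrm{op}}$ shows that $F_n$ preserves totalizations of cosimplicial objects that are $m$-coskeletal for some $m$.

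  Under the Dold--Kan correspondence, a cosimplicial object of $\Flat$ is a cochain complex of torsion-free groups. This complex is the filtered union of its finitely generated subcomplexes, and these are bounded, so they correspond to coskeletal objects. The totalization of a cosimplicial abelian group in $\D(\Z)$ is its associated cochain complex, and so commutes with filtered colimits and direct sums. Hence $F$ preserves totalizations of all cosimplicial objects of $\Flat$.
\end{proof}

\begin{lemma}\label{lem:nat}
  Let $F$ and $F'$ be endofunctors of $\D(\Z)$ such that $F$ preserves sifted colimits and $F'$ is admissible. Then restriction $\Nat(F,F')\to\Nat(F|_{\Lat},F'|_{\Lat})$ is an equivalence.
\end{lemma}
\begin{proof}
  Let $\mathcal P_n\subseteq\D(\Z)$ be the full subcategory of complexes of lattices concentrated in homological degrees $-n,\dots,0$, and let $\mathcal P=\bigcup_n\mathcal P_n$. It suffices to show that $F$ is left Kan extended from $\mathcal P$, and that $F'|_{\mathcal P}$ is right Kan extended from $\Lat$.

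  The $\infty$-category $\D(\Z)_{\ge-n}$ is freely generated under sifted colimits by $\Sigma^{-n}\Lat$. The restriction of $F$ to it is thus left Kan extended from $\Sigma^{-n}\Lat$, and hence also from the larger full subcategory $\mathcal P_n$. For any $M$ we have $(\mathcal P_n)_{/M}\simeq(\mathcal P_n)_{/\tau_{\ge-n}M}$. The colimit of $F$ over $\mathcal P_{/M}$ is therefore $\colim_nF(\tau_{\ge-n}M)\simeq F(M)$.

  Now let $M\in\mathcal P$, and write $M\simeq\Tot P^\bullet$ for the cosimplicial lattice $P^\bullet$ that corresponds to a bounded complex representing $M$. For every lattice $P'$, the map from the realization of $\Hom(P^\bullet,P')$ to $\Map(M,P')$ is an equivalence, since both sides are computed by the connective chain complex $\Hom(M,P')$. The fibers of this map are the classifying spaces of the comma categories of $P^\bullet\colon\Delta\to\Lat_{M/}$. By Quillen's Theorem~A, the limit of $F'$ over $\Lat_{M/}$ is thus $\Tot F'(P^\bullet)\simeq F'(M)$.
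\end{proof}

\begin{propn}\label{prop:unique}\leavevmode
  \begin{enumerate}
    \item[(1)] Given two admissible monads on $\D(\Z)$, every isomorphism between their restrictions to monads on $\Flat$ extends uniquely to an equivalence of monads.
    \item[(2)] Let $F$ be a monad on $\D(\Z)$ that preserves sifted colimits and connective objects. A map of monads $F\to\LSym$ is determined up to homotopy by the maps $\pi_0F(M)\to\Sym M$ for $M\in\Lat$.
  \end{enumerate}
\end{propn}
\begin{proof}
  The admissible functors include the identity and are closed under composition, so they form a monoidal full subcategory of the endofunctors of $\D(\Z)$. Restriction defines a monoidal functor from this subcategory to $\Fun(\Flat,\Flat)$. The restricted functors preserve filtered colimits, so they are left Kan extended from $\Lat$. By Lemma~\ref{lem:nat}, restriction is therefore fully faithful. It is then also fully faithful on algebra objects, which proves (1).

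  For (2), the space of maps of monads is a limit of products of the spaces $\Nat(F^{\circ k},\LSym)$ for $k\ge0$. By Lemma~\ref{lem:nat}, each of these spaces is equivalent to the set of natural transformations $\pi_0F^{\circ k}\to\Sym$ on $\Lat$. The limit is thus the set of maps of monoids in the homotopy category of endofunctors, and this is a subset of the set of natural transformations $\pi_0F\to\Sym$ on $\Lat$.
\end{proof}

\begin{thebibliography}{CHLL2}
\bibitem[BDL]{BDL} W.~Balderrama, J.~M.~Davies, and S.~Linskens, \emph{An algebraic model for rational ultracommutative rings}, arXiv:2605.06515.
\bibitem[BGMN]{BGMN} C.~Barwick, S.~Glasman, A.~Mathew, and T.~Nikolaus, \emph{K-theory and polynomial functors}, arXiv:2102.00936.
\bibitem[BCN]{BCN} L.~Brantner, R.~Campos, and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870.
\bibitem[BM]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.
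\bibitem[Car]{Car} J.~Caruso, \emph{Operations in equivariant $\Z/p$-cohomology}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999).
\bibitem[CHLL1]{CHLL1} B.~Cnossen, R.~Haugseng, T.~Lenz, and S.~Linskens, \emph{Homotopical commutative rings and bispans}, arXiv:2403.06911.
\bibitem[CHLL2]{CHLL2} B.~Cnossen, R.~Haugseng, T.~Lenz, and S.~Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.
\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized higher semiadditivity and the universality of spans}, arXiv:2403.07676.
\bibitem[Hau18]{Hau18} M.~Hausmann, \emph{Symmetric products and subgroup lattices}, Geom. Topol. \textbf{22} (2018).
\bibitem[Hau19]{Hau19} M.~Hausmann, \emph{Symmetric spectra model global homotopy theory of finite groups}, Algebr. Geom. Topol. \textbf{19} (2019).
\bibitem[HH]{HH} M.~A.~Hill and M.~J.~Hopkins, \emph{Equivariant symmetric monoidal structures}, arXiv:1610.03114.
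\bibitem[Len]{Lenz} T.~Lenz, \emph{Global homotopy theory via spectral Mackey functors}, preprint (2022).
\bibitem[LLP]{LLP} T.~Lenz, S.~Linskens, and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.
\bibitem[LMM]{LMM} L.~G.~Lewis, J.~P.~May, and J.~McClure, \emph{Ordinary $RO(G)$-graded cohomology}, Bull. Amer. Math. Soc. \textbf{4} (1981).
\bibitem[LNP]{LNP} S.~Linskens, D.~Nardin, and L.~Pol, \emph{Global homotopy theory via partially lax limits}, Geom. Topol. \textbf{29} (2025).
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton University Press, 2009.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem[Oli]{Oli} R.~Oliver, \emph{A proof of the Conner conjecture}, Ann. of Math. \textbf{103} (1976).
\bibitem[Pan]{Pan} K.~Pan, \emph{Constant spectral Mackey functors and the equivariant Steenrod algebra}, arXiv:2610.05654.
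\bibitem[Rak]{Rak} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.
\bibitem[Rez]{Rezk} C.~Rezk, \emph{Global homotopy theory and cohesion}, preprint (2014).
\bibitem[Sch18]{Sch18} S.~Schwede, \emph{Global Homotopy Theory}, New Mathematical Monographs 34, Cambridge University Press, 2018.
\bibitem[Sch26]{Sch26} S.~Schwede, \emph{Equivariant $K$-theory as a global localization}, arXiv:2610.21675.
\bibitem[Yua]{Yuan} A.~Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023).
\end{thebibliography}

\end{document}
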